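\documentclass[11pt]{amsart}
\usepackage{a4wide,amssymb}

\newcommand{\w}{\omega}
\newcommand{\cov}{\mathrm{cov}}
\newcommand{\cf}{\mathrm{cf}}
\newcommand{\A}{\mathcal A}
\newcommand{\TS}{\mathsf{T_{\!1}S}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[A $22$-Shelah group]{A short construction of a non-polybounded absolutely closed $22$-Shelah group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Banakh proved that if $\kappa$ is an infinite cardinal with $2^\kappa=\kappa^+$, then each group of size at most $\kappa$ embeds into a non-polybounded, absolutely $\TS$-closed group $G$ of size $\kappa^+$ in which $A^{36}=G$ whenever $|A|=|G|$. We give a short self-contained proof, which also lowers the exponent from $36$ to $22$. A direct construction of a permutation action replaces the small cancellation theory of amalgamated products, and the identity $(xt)^{11}=e$ provides absolute closedness.
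\end{abstract}
\maketitle

\section{Introduction}

Let us say that a group $G$ is
\begin{itemize}
\item {\em $n$-Shelah} if $G$ equals $A^n=\{a_1\cdots a_n:a_i\in A\}$ whenever $A\subseteq G$ and $|A|=|G|$;
\item {\em absolutely $\TS$-closed} (resp.\ {\em projectively $\TS$-discrete}) if all homomorphisms from $G$ into $T_1$ topological semigroups have closed (resp.\ discrete) images;
\item {\em polybounded} if it is a finite union of {\em algebraic sets}, that is, of sets $\{x\in G:c_0xc_1\cdots xc_n=b\}$ with $n\ge1$ and $b,c_0,\dots,c_n\in G$.
\end{itemize}
An $n$-Shelah group is $m$-Shelah for all $m\ge n$.

Infinite groups with the first property go back to Shelah \cite{Shelah}, who obtained them with $n=6640$ in each cardinality $\kappa^+=2^\kappa$. For regular $\kappa$, Po\'or and Rinot \cite{PR} removed the assumption $\kappa^+=2^\kappa$, with $n=10120$. Banakh and Bardyla \cite{BB} showed that countable absolutely $\TS$-closed groups are polybounded. Banakh \cite{Ban} showed that this can fail for uncountable groups, by proving the next theorem with $36$ in place of $22$.

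\begin{theorem}\label{t:main} If $\kappa$ is an infinite cardinal and $2^\kappa=\kappa^+$, then some group of cardinality $\kappa^+$ is $22$-Shelah (hence $36$-Shelah), absolutely $\TS$-closed and not polybounded.
\end{theorem}

Our aim is a simple proof of this result. From \cite{Shelah} and \cite{Ban} we keep the general plan: two nested transfinite inductions produce a chain of malnormal subgroups by imposing relations, which as in \cite{Ban} have the form $x_1ax_2a\cdots x_na=c$. Most of the work in \cite{Ban} goes into the amalgamation step. It rests on Greendlinger's lemma for amalgamated products \cite[\S V.11]{LS} and requires a description of symmetrized hulls, a long case analysis of pieces, and separate cancellation arguments for malnormality and non-polyboundedness. Three changes remove this work.
\begin{itemize}
\item We build the regular action of the amalgam directly, by growing trees and joining their leaves. The embedding of the factors and the malnormality can then be read off the construction.
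\item Small subgroups are made algebraic by the identity $(xt)^{11}=e$. Since the exponent is odd, the identity itself implies the one separation property of $t$ that we need, so no separated sequence has to be carried through the induction.
\item Non-polyboundedness is obtained by adding a free generator at each step.
\end{itemize}
The only facts from group theory used without proof are the basic properties of free products.

Section~\ref{s:action} contains the construction of the action. Its hypothesis is a small cancellation condition of type $C(6)$. The layer-by-layer method is in the spirit of coset enumeration and of the windmills of Dahmani, Guirardel and Osin \cite{DGO}; see also \cite{LL} for small cancellation on trees. Section~\ref{s:AL} applies it to our relations. The two inductions are carried out in Sections~\ref{s:EL} and~\ref{s:main}, and they give Theorem~\ref{t:shelah}, a detailed form of Theorem~\ref{t:main}. Section~\ref{s:final} compares it with the detailed form in \cite{Ban}.

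\section{Preliminaries}

Throughout, $\kappa$ is an infinite cardinal and $e$ is the identity of a group. A subgroup $H$ of a group $L$ is {\em malnormal} if $H\cap gHg^{-1}=\{e\}$ for all $g\in L\setminus H$. Free factors are malnormal. It is immediate from the definition that malnormality is transitive, and that $\bigcup_\xi H_\xi$ is malnormal in $\bigcup_\xi L_\xi$ if both chains increase and each $H_\xi$ is malnormal in $L_\xi$. A chain is {\em continuous} if its terms with limit indices are the unions of the earlier terms.

A subset of a group $X$ is {\em large} in $X$ if it lies in no subgroup of $X$ generated by fewer than $\kappa$ elements. Large sets have cardinality at least $\kappa$, and for $\kappa>\w$ the converse holds.

We write $\cov(B;\A_X)$ for the least number of algebraic subsets of $X$ needed to cover $B\subseteq X$. Replacing $c_n$ by $c_nb^{-1}c_0$, we can write any algebraic set as $\{x:xc_1\cdots xc_n=e\}$.

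\section{Relations with short overlaps}\label{s:action}

Let $K$ and $L$ be groups whose intersection is a common subgroup $H$. By a {\em relator} we mean a sequence $r=(g_1,\dots,g_m)$ of even length $m\ge22$ whose letters come alternately from $K\setminus H$ and $L\setminus H$. Its inverse is $(g_m^{-1},\dots,g_1^{-1})$. A set $R$ of relators has {\em short overlaps} if it is closed under cyclic shifts, $R\cap R^{-1}=\emptyset$, and for any $r=(g_i)$ and $r'=(g'_i)$ in $R\cup R^{-1}$ and any $h_0,\dots,h_4\in H$ the equalities
\begin{equation}\label{eq}
g'_i=h_{i-1}^{-1}g_ih_i\qquad(i=1,2,3,4)
\end{equation}
imply $r=r'$ and $h_0=e$.

\begin{lemma}\label{l:overlap} Suppose that $H$ is malnormal in $L$ and $R$ has short overlaps. Let $M$ be the quotient of $K*_HL$ by the relations $g_1\cdots g_m=e$, where $(g_1,\dots,g_m)\in R$. Then $K$ and $L$ embed into $M$ with intersection $H$, and $K$ is malnormal in $M$.
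\end{lemma}

\begin{proof} A {\em $K$-block} is a set with a free transitive right action of $K$, and {\em $L$-blocks} are defined likewise. The $H$-orbits in a block are its {\em edges}. A {\em configuration} is obtained from a disjoint family of blocks by gluing some edges of $K$-blocks to edges of $L$-blocks along $H$-equivariant bijections, each edge being glued at most once. The unglued edges are {\em loose}. Thus a configuration can be viewed as a bipartite graph whose vertices are the blocks. For a point $p$ and $g\in K$ (resp.\ $g\in L$), the point $pg$ is defined if $p$ lies in a $K$-block (resp.\ an $L$-block). To {\em attach a block} at a loose edge is to add a new block of the opposite type and glue one of its edges, called its {\em root}, to the given edge.

Given a point $p_0$ and $r=(g_1,\dots,g_m)\in R\cup R^{-1}$, extend $(g_i)$ periodically to all integers $i$, and define points $p_i$ by the rule $p_i=p_{i-1}g_i$ in both directions for as long as possible. These points together with the sequence $(g_i)$, taken up to a shift of indices, form a {\em track}. The track is {\em closed} if $p_m$ is defined and equals $p_0$, and {\em positive} if $r\in R$. Read backwards, it is a track for $r^{-1}$, so exactly one of its two directions is positive. Each {\em step} from $p_{i-1}$ to $p_i$ takes place in one block and joins two different edges, because $g_i\notin H$. Consecutive steps take place in blocks of opposite types.

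\begin{claim}\label{cl:four} If two tracks make four consecutive steps through the same four blocks and the same five edges, in the same order, then they coincide.
\end{claim}

\begin{proof} The points visited are $p_0,\dots,p_4$ and $p_0h_0,\dots,p_4h_4$ for some $h_i\in H$. The action on each block is free, so the letters of the two tracks satisfy \eqref{eq}. Hence the relators are equal and $h_0=e$.
\end{proof}

Call a configuration {\em tame} if each of its tracks is closed or has at most $9$ steps. We enlarge a tame configuration $\Omega$ to a configuration $\Omega^+$ in two moves. The blocks of $\Omega$ are given {\em height} $0$.
\smallskip

{\em Growing trees.} In each of four successive rounds, attach a block at every loose edge. The blocks added in round $j\in\{1,2,3,4\}$ are the {\em tree blocks} of height $j$.

A non-closed track of $\Omega$ stops at a loose edge at each end. It now continues for exactly four more steps at each end, through heights $1,2,3,4$, and so has at most $17$ steps. Its final edge is loose and determines the blocks and edges of its last four steps. By Claim~\ref{cl:four}, distinct tracks of this kind have distinct final edges. The initial edge of a track is the final edge of its reverse. Therefore the initial and final edges of the positive tracks of this kind are pairwise distinct.
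\smallskip

{\em Building bridges.} For each of these positive tracks, let $p_0,\dots,p_s$ be its points and $(g_1,\dots,g_m)$ its relator. For $i=s+1,\dots,m$ in turn, attach a block at $p_{i-1}H$ and put $p_i=p_{i-1}g_i$. Then glue $p_mh$ to $p_0h$ for all $h\in H$. This is allowed since $g_m$ and $g_1$ lie in different factors, and it closes the track. The added blocks form a path, which we call a {\em bridge}, and they are given height $5$. A bridge has $m-s\ge22-17=5$ blocks, each with exactly two glued edges. No loose edge has been used twice, so the result $\Omega^+$ is a configuration.

\begin{claim} The configuration $\Omega^+$ is tame.
\end{claim}

\begin{proof} A track with a step at height $0$ extends a track of $\Omega$, so it is closed in $\Omega^+$. It remains to consider a track that makes ten consecutive steps in blocks $B_1,\dots,B_{10}$ of positive height. Let $B_j$ have the least height among them. Reversing the track if necessary, assume that $j\le5$. Then the steps in $B_{j+1},\dots,B_{j+4}$ begin and end at glued edges.

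If $B_j$ has height $5$, these four steps run along one bridge, since different bridges are not adjacent. Otherwise $B_{j+1}$ is higher than $B_j$. A track entering a tree block through its root leaves it through another edge. So our track keeps ascending until it enters a bridge, at $B_{j+4}$ at the latest, and it follows this bridge at least through $B_{j+4}$. The closed track for which the bridge was built, taken in the appropriate direction, ascends to it through the same blocks and edges. In both cases our track is closed by Claim~\ref{cl:four}.
\end{proof}

Let $\Omega_0$ be a single $K$-block, with a base point $o$. It is tame, as its tracks have one step. Put $\Omega_{n+1}=\Omega_n^+$ and $\Omega_\w=\bigcup_n\Omega_n$. The configuration $\Omega_\w$ is connected and has no loose edges, so $K*_HL$ acts transitively on its points. Any ten consecutive steps of a track lie in some $\Omega_n$, so all tracks of $\Omega_\w$ are closed. Hence the action factors through $M$. The groups $K$ and $L$ act freely and $oK\cap oL=oH$. Therefore they embed into $M$ with intersection $H$.

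\begin{claim} The map $M\to\Omega_\w$, $g\mapsto og$, is bijective.
\end{claim}

\begin{proof} It suffices to find $\varphi:\Omega_\w\to M$ with $\varphi(o)=e$ and $\varphi(pg)=\varphi(p)g$ for all points $p$ and all $g\in K\cup L$. These rules define $\varphi$ on $\Omega_0$ and extend it uniquely from the root of an attached block to the whole block. They respect the last gluing in a bridge, because $\varphi(p_m)=\varphi(p_0)g_1\cdots g_m=\varphi(p_0)$.
\end{proof}

To prove malnormality, identify $\Omega_\w$ with $M$. The blocks become the cosets $gK$ and $gL$, and the edges become the cosets $gH$. Let $y\in K\setminus\{e\}$ act by left multiplication. We must show that $y$ fixes no block $gK\ne K$. Note first that
\begin{itemize}
\item[$(*)$] $y$ does not fix two different edges of an $L$-block.
\end{itemize}
Indeed, if it fixed $gH$ and $glH$ with $l\in L\setminus H$, then $g^{-1}yg\in H\cap lHl^{-1}=\{e\}$.

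The element $y$ fixes $\Omega_0=K$ and maps positive tracks to positive tracks. In $\Omega_n^+$, the tree blocks of each height are the new neighbours of the lower blocks. The bridges are the components formed by the remaining blocks on the tracks that make a step in $\Omega_n$. By induction, $y$ preserves each $\Omega_n$, preserves heights in $\Omega_n^+$, and permutes the bridges of $\Omega_n^+$.

By Claim~\ref{cl:four}, a bridge is crossed by only one positive track, in only one direction. So if $y$ fixed a block of a bridge, it would fix every block and every glued edge of that bridge, contrary to $(*)$. Hence every fixed block other than $K$ is a tree block, and $y$ fixes its root. Suppose now that $y$ fixes $gK\ne K$. Then it fixes the root of $gK$, hence the $L$-block to which $gK$ was attached, and hence the root of that $L$-block. These two roots are different edges of one $L$-block, which contradicts $(*)$.
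\end{proof}

\section{An amalgamation lemma}\label{s:AL}

\begin{lemma}\label{l:AL} Let $K,L$ be groups intersecting in a common subgroup $H$ that is malnormal in $L$. Let $a,t\in L\setminus H$, where $(ht)^{11}=e$ for all $h\in H$. Let $y_1,\dots,y_{11}\in K$ satisfy $y_i\notin\langle H,y_1,\dots,y_{i-1}\rangle$ for all $i$. Then $K$ and $L$ are subgroups of a group $M=\langle K,L\rangle$ in which
\begin{enumerate}
\item $K\cap L=H$ and $K$ is malnormal;
\item $(xt)^{11}=e$ for all $x\in K$;
\item $y_1ay_2a\cdots y_{11}a=e$.
\end{enumerate}
\end{lemma}

\begin{proof} Let $R$ consist of the cyclic shifts of the following relators of length $22$:
$$(x,t,x,t,\dots,x,t)\ \text{ for }x\in K\setminus H,\qquad\text{and}\qquad(y_1,a,y_2,a,\dots,y_{11},a).$$
Accordingly, we speak of elements of $R\cup R^{-1}$ of the first and of the second kind. By Lemma~\ref{l:overlap}, it is enough to show that $R$ has short overlaps. We use two facts:
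\begin{itemize}
\item[(i)] $HtH\ne Ht^{-1}H$;
\item[(ii)] $Hy_i^{\pm1}H\ne Hy_j^{\pm1}H$ for $i\ne j$ and any choice of signs.
\end{itemize}
Fact (ii) follows from the hypothesis on the $y_i$. If (i) failed, then $tht\in H$ for some $h\in H$. This would give $(ht)^2\in H$ and $ht=(ht)^{12}\in H$, although $t\notin H$.

Suppose that $r,r'\in R\cup R^{-1}$ satisfy \eqref{eq}, so that $Hg_iH=Hg_i'H$ for $i\le4$. Two of the first four letters of a relator lie in $K$. They are equal for the first kind and lie in different double cosets for the second kind. Hence $r$ and $r'$ are of the same kind.

For the second kind, these two letters are $y_i,y_{i+1}$ in $R$ and $y_i^{-1},y_{i-1}^{-1}$ in $R^{-1}$, with indices modulo $11$. So (ii) gives $r=r'$. For the first kind, the letters from $L$ equal $t$ in $R$ and $t^{-1}$ in $R^{-1}$. So by (i) they are the same in $r$ and $r'$. These descriptions also show that $R\cap R^{-1}=\emptyset$.

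In either case $g_i=g_i'=h_{i-1}^{-1}g_ih_i$ for the two indices $i\le4$ with $g_i\in L$, and malnormality gives $h_{i-1}=h_i=e$ for them. These indices are $1,3$ or $2,4$. Thus $h_1=h_2=h_3=e$, whence $g_2=g_2'$ and $g_3=g_3'$. This gives $r=r'$ for the first kind too. Finally, $g_1=h_0^{-1}g_1h_1$ yields $h_0=e$.
\end{proof}

\section{An embedding lemma}\label{s:EL}

\begin{lemma}\label{l:EL} Let $G$ be a group of cardinality $\kappa$, and let $\mathcal S$ be a nonempty family of at most $\kappa$ large subsets of $G$. There is a group $L$ of cardinality $\kappa$ containing $G$ as a malnormal subgroup, such that
\begin{enumerate}
\item some $t\in L\setminus G$ satisfies $(xt)^{11}=e$ for all $x\in G$;
\item $G\subseteq(Sa)^{11}$ for all $S\in\mathcal S$ and $a\in L\setminus G$;
\item for each $C\subseteq G$ with $|C|<\cf(\kappa)$, some $z\in L$ satisfies $e\notin(zC)^n$ for all $n\ge1$;
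\item every large subset of $G$ is large in $L$.
\end{enumerate}
\end{lemma}

\begin{proof} Take new symbols $t$ and $z_\xi$ for $\xi<\kappa$, and let $W$ be the set of group words in these symbols and the elements of $G$. List $G\times W\times\mathcal S$ as $(c_\xi,w_\xi,S_\xi)_{\xi<\kappa}$ so that each triple occurs $\kappa$ times. We construct continuous increasing chains of groups $(H_\xi)_{\xi<\kappa}$ and $(L_\xi)_{\xi<\kappa}$ such that
\begin{itemize}
\item[(a)] $H_\xi=L_\xi\cap G$ is a subgroup of $G$ and a malnormal subgroup of $L_\xi$;
\item[(b)] $H_\xi$ is generated by at most $12\cdot|\xi|$ elements;
\item[(c)] $L_\xi$ is generated by the set $E_\xi=H_\xi\cup\{t\}\cup\{z_\eta:\eta<\xi\}$;
\item[(d)] $(xt)^{11}=e$ for all $x\in H_\xi$.
\end{itemize}
Start with $H_0=\{e\}$ and the cyclic group $L_0=\langle t\rangle$ of order $11$. At limit stages take unions.

Suppose that $H_\xi$ and $L_\xi$ are given. If $w_\xi$ is a word in $E_\xi$ whose value in $L_\xi$ lies outside $H_\xi$, let $a$ be that value. Otherwise let $a=t$. Since $S_\xi$ is large, (b) lets us choose successively
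$$x_i\in S_\xi\setminus\langle H_\xi,c_\xi,x_1,\dots,x_{i-1}\rangle\qquad(i=1,\dots,11).$$
Put $H_{\xi+1}=\langle H_\xi,c_\xi,x_1,\dots,x_{11}\rangle\subseteq G$. Apply Lemma~\ref{l:AL} to the groups $H_{\xi+1},L_\xi$ and the elements $y_1=c_\xi^{-1}x_1$ and $y_i=x_i$ for $i>1$. In the resulting group $M$ we have
$$c_\xi=x_1ax_2a\cdots x_{11}a.$$
Let $L_{\xi+1}=M*\langle z_\xi\rangle$, where $z_\xi$ has infinite order and the elements outside $L_\xi\cup H_{\xi+1}$ are chosen outside $G$. Conditions (a)--(d) are preserved.

Put $L=\bigcup_{\xi<\kappa}L_\xi$. Then $|L|=\kappa$, the group $G=\bigcup_{\xi<\kappa}H_\xi$ is malnormal in $L$, and (1) holds.

To check (2), let $c\in G$, $S\in\mathcal S$ and $a\in L\setminus G$. By (c), $a$ is the value of a word $w$ in some $E_\eta$. The triple $(c,w,S)$ occurs at some stage $\xi\ge\eta$, and this stage puts $c$ into $(Sa)^{11}$.

To check (3), choose $\xi$ with $C\subseteq H_\xi$. The exponent sum of $z_\xi$ is a homomorphism $L_{\xi+1}\to\mathbb Z$ that takes the value $n$ on $(z_\xi C)^n$.

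Condition (4) is clear for $\kappa>\w$. If $\kappa=\w$, a finitely generated subgroup of $L$ lies in some $L_n$, so its intersection with $G$ lies in the finitely generated group $H_n$.
\end{proof}

\section{The main result}\label{s:main}

\begin{theorem}\label{t:shelah} Assume that $2^\kappa=\kappa^+$, and let $H$ be a group with $|H|\le\kappa$. Then $H$ is a malnormal subgroup of a group $G$ with the following properties:
\begin{enumerate}
\item $|G|=\kappa^+$;
\item $G$ is $22$-Shelah;
\item if $X\subseteq G$ and $|X|\le\kappa$, then $X\cap gXg^{-1}\subseteq\{e\}$ for some $g\in G$;
\item $G$ is simple;
\item if $X\subseteq G$ and $|X|\le\kappa$, then some $t\in G$ of order $11$ satisfies $(xt)^{11}=e$ for all $x\in X$, so that $\cov(X;\A_G)\le1$;
\item if $C\subseteq G$ and $|C|<\cf(\kappa)$, then some $z\in G$ satisfies $zc_1\cdots zc_n\ne e$ for all $n\ge1$ and $c_1,\dots,c_n\in C$;
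\item $G$ is projectively $\TS$-discrete;
\item $G$ is absolutely $\TS$-closed;
\item $\cf(\kappa)\le\cov(G;\A_G)\le\kappa$; in particular, $G$ is not polybounded.
\end{enumerate}
\end{theorem}

\begin{proof} Let $G_0$ be the free product of $H$ and a free group of rank $\kappa$. It maps onto a free abelian group of rank $\kappa$, so it is large in itself. All groups of our chain will have subsets of $\kappa^+$ as underlying sets. Since $(\kappa^+)^\kappa=2^\kappa=\kappa^+$, we can list the subsets of $\kappa^+$ of cardinality $\kappa$ as $(S_\gamma)_{\gamma<\kappa^+}$, with $S_0=G_0$.

Define a continuous chain $(G_\alpha)_{\alpha<\kappa^+}$ of groups of cardinality $\kappa$, where $G_{\alpha+1}$ is obtained by applying Lemma~\ref{l:EL} to $G_\alpha$ and
$$\mathcal S_\alpha=\{S_\gamma:\gamma\le\alpha\text{ and $S_\gamma$ is a large subset of }G_\alpha\}.$$
A set that is large in one group of the chain stays large in all later ones. At successor stages this is Lemma~\ref{l:EL}(4). At limit stages only the case $\kappa=\w$ needs a comment, and there a finite set of generators lies in an earlier group. In particular, $G_0\in\mathcal S_\alpha$ for all $\alpha$.

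Let $G=\bigcup_{\alpha<\kappa^+}G_\alpha$. The chain increases strictly, which gives (1). The group $H$ and all the groups $G_\alpha$ are malnormal in $G$, and each subset of $G$ of cardinality at most $\kappa$ lies in some $G_\alpha$. This gives (3), and together with Lemma~\ref{l:EL}(1),(3) it gives (5) and (6). The remaining properties are established in three lemmas.

\begin{lemma} The group $G$ is $22$-Shelah and simple.
\end{lemma}

\begin{proof} Let $A\subseteq G$ have cardinality $\kappa^+$, so that $A$ meets $G_{\alpha+1}\setminus G_\alpha$ for unboundedly many $\alpha$. There is $\delta<\kappa^+$ such that $A\cap G_\delta$ is large in $G_\delta$. For $\kappa>\w$, take any $\delta$ with $|A\cap G_\delta|=\kappa$. For $\kappa=\w$, take the supremum of a strictly increasing sequence $(\alpha_n)_{n<\w}$ such that $A$ meets each $G_{\alpha_n+1}\setminus G_{\alpha_n}$; every finitely generated subgroup of $G_\delta$ then lies in some $G_{\alpha_n}$.

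Write $A\cap G_\delta=S_\gamma$. Given $c\in G$, choose $\alpha\ge\max\{\gamma,\delta\}$ such that $c\in G_\alpha$ and $A$ has an element $a\in G_{\alpha+1}\setminus G_\alpha$. Then $S_\gamma\in\mathcal S_\alpha$, and Lemma~\ref{l:EL}(2) gives $c\in(S_\gamma a)^{11}\subseteq A^{22}$.

By malnormality, the centralizer of any $y\in G_\alpha\setminus\{e\}$ lies in $G_\alpha$, so $y$ has $\kappa^+$ conjugates. Hence a nontrivial normal subgroup $N$ has cardinality $\kappa^+$, and $N=N^{22}=G$.
\end{proof}

The next argument follows \cite{Ban}. Its part on discreteness goes back to \cite{Shelah}, and its last paragraph is a special case of an argument in \cite{BB}.

\begin{lemma}\label{l:closed} Every homomorphism from $G$ to a $T_1$ topological semigroup $Y$ has a discrete and closed image.
\end{lemma}

\begin{proof} As $G$ is simple, the homomorphism is constant or injective. The first case is trivial, so assume that $G\subseteq Y$. Given $y\in Y$, pick $c\in G\setminus\{y^{22}\}$ and an open set $U_y\ni y$ with $c\notin U_y^{22}$. By (2), $|U_y\cap G|\le\kappa$.

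Translations are homeomorphisms of $G$. Applying (3) to $X=U_e\cap G$, we see that $\{e\}=X\cap gXg^{-1}$ is open in $G$. Thus $G$ is discrete. Fix an open set $O\subseteq Y$ with $O\cap G=\{e\}$.

Let $y$ lie in the closure of $G$. By (5), there is $t\in G$ such that the closed set $\{x\in Y:(xt)^{11}=e\}$ contains $U_y\cap G$, and therefore contains $y$. So the continuous map $f(u,v)=ut(vt)^{10}$ sends $(y,y)$ to $e$. Choose an open set $V$ with $y\in V\subseteq U_y$ and $f[V\times V]\subseteq O$. For $u,v\in V\cap G$ we get $uv^{-1}=f(u,v)\in O\cap G=\{e\}$. Hence $V\cap G$ is a single point. Since points of $Y$ are closed, this point is $y$, and $y\in G$.
\end{proof}

\begin{lemma} $\cf(\kappa)\le\cov(G;\A_G)\le\kappa$.
\end{lemma}

\begin{proof} Fewer than $\cf(\kappa)$ sets of the form $\{x:xc_1\cdots xc_n=e\}$ involve fewer than $\cf(\kappa)$ coefficients, so by (6) they do not cover $G$.

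For the upper bound, recall that $G_0\in\mathcal S_\alpha$ for all $\alpha$. By Lemma~\ref{l:EL}(2), the set $G\setminus G_0$ is covered by the $\kappa$ algebraic sets $\{x:c_1xc_2x\cdots c_{11}x=e\}$ with $c_1,\dots,c_{11}\in G_0$. The group $G_0$ is covered by $\kappa$ singletons, which are algebraic too.
\end{proof}

This completes the proof of Theorem~\ref{t:shelah}, and hence of Theorem~\ref{t:main}.
\end{proof}

\section{Some remarks and open problems}\label{s:final}

\begin{remark} The items of Theorem~\ref{t:shelah} correspond to those of \cite[Theorem 8.1]{Ban}. Apart from the smaller exponent, the only difference is the polynomial witnessing (5). In \cite{Ban} it is $txt^2x\cdots t^{18}x$, with $t$ of order $51$. That order is a harmless slip: taking $x=e$ forces $t^{171}=e$, and order $57$ works.

If this particular identity is wanted, our proof supplies it. In Lemma~\ref{l:EL}, start with $t$ of order $57$, use the identity $txt^2x\cdots t^{18}x=e$ in (d), and add the inductive condition that the $36$ double cosets $H_\xi t^{\pm i}H_\xi$, $1\le i\le18$, are distinct. In Lemma~\ref{l:AL} this condition replaces (i). It shows that relators of the first kind satisfying \eqref{eq} have the same letters from $L$, and the rest of that proof is unchanged.

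The condition passes to unions, and it passes from $H$ to $K$ because $KlK\cap L=HlH$ in $M$ for $l\in L\setminus H$. Indeed, let $klk'\in L$ with $k,k'\in K$. If $k\notin H$, then the blocks $K,L,klK,kL$ form a cycle of length $4$. This is impossible, as every cycle of blocks contains a whole bridge. So $k\in H$, and then $k'\in K\cap L=H$. Finally, in Lemma~\ref{l:closed} use $f(u,v)=tvt^2v\cdots t^{17}vt^{18}u$, which equals $v^{-1}u$ for $u,v\in U_y\cap G$.
\end{remark}

Cornulier showed that $3$-Shelah groups are finite, and Banakh asked whether the same is true of $4$-Shelah groups; see \cite[\S9]{Ban}. Thus, under the Continuum Hypothesis, the least $n$ for which an infinite $n$-Shelah group exists satisfies $4\le n\le22$. In view of \cite{PR}, we also ask the following.

\begin{problem} Does ZFC alone prove that there is an infinite $22$-Shelah group?
\end{problem}

\begin{thebibliography}{9}

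\bibitem{Ban} T.~Banakh, {\em A non-polybounded absolutely closed $36$-Shelah group}, arXiv:2212.01750.

\bibitem{BB} T.~Banakh, S.~Bardyla, {\em Categorically closed countable semigroups}, arXiv:2111.14154.

\bibitem{DGO} F.~Dahmani, V.~Guirardel, D.~Osin, {\em Hyperbolically embedded subgroups and rotating families in groups acting on hyperbolic spaces}, Mem. Amer. Math. Soc. {\bf 245} (2017), no.~1156.

\bibitem{LL} S.~Lamy, A.~Lonjou, {\em Introduction to a small cancellation theorem}, arXiv:2005.05821.

\bibitem{LS} R.~Lyndon, P.~Schupp, {\em Combinatorial Group Theory}, Springer, 1977.

\bibitem{PR} M.~Po\'or, A.~Rinot, {\em A Shelah group in ZFC}, Forum Math. Pi {\bf 13} (2025), e13.

\bibitem{Shelah} S.~Shelah, {\em On a problem of Kurosh, J\'onsson groups, and applications}, in: Word Problems II, North-Holland, 1980, 373--394.

\end{thebibliography}
\end{document}
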